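\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Slope}{\mathrm{Slope}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H}

\title{Angular extents and trajectory slopes of holomorphic semigroups:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contreras, D\'{\i}az-Madrigal and Gumenyuk proved that the trajectories of a
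non-elliptic semigroup in the unit disk have a definite slope, given by an
explicit formula, whenever both angular extents of the planar domain have
positive limits. We give a short proof of their theorem. It determines the
limit direction of the velocity of a trajectory by means of normal families
and Julia's lemma, and then applies L'H\^opital's rule.
\end{abstract}

\tableofcontents

\section{Introduction}

A \textsl{semigroup} in the unit disk $\D$ is a family $(\varphi_t)_{t\ge0}$
of holomorphic self-maps of $\D$, depending continuously on $t$, with
$\varphi_0=\mathrm{id}_\D$ and $\varphi_{t+s}=\varphi_t\circ\varphi_s$. It is
\textsl{non-elliptic} if the maps $\varphi_t$, $t>0$, have no fixed point
in~$\D$. We need two basic facts about such semigroups; both can be found in
\cite{BCD-Book}.

First, all trajectories $t\mapsto\varphi_t(z)$ tend to one point
$\tau\in\partial\D$, the \textsl{Denjoy\,--\,Wolff point}
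(\textsl{DW-point}), and Julia's lemma holds at that point:
\begin{equation}\label{EQ_Julia}
\frac{1-|\varphi_t(z)|^2}{|\tau-\varphi_t(z)|^2}\ \ge\
\frac{1-|z|^2}{|\tau-z|^2}\qquad(z\in\D,\ t\ge0).
\end{equation}
Second, there is a univalent function $h:\D\to\C$, the \textsl{Koenigs
function}, which solves Abel's equation
\begin{equation}\label{EQ_Abel}
h(\varphi_t(z))=h(z)+it\qquad(z\in\D,\ t\ge0).
\end{equation}
Thus the \textsl{planar domain} $\Omega:=h(\D)\neq\C$ is \textsl{starlike at
infinity}, which means that $\Omega+it\subset\Omega$ for every $t\ge0$.

\begin{definition}
The \textsl{slope set} $\Slope[t\mapsto\varphi_t(z),\tau]$ consists of all
limit values of $\Arg(1-\overline\tau\varphi_t(z))$ as $t\to+\infty$.
\end{definition}

The slope set can be a non-degenerate interval \cite{Bet16,CDG15}, and one
would like to tell from the shape of $\Omega$ when it is a single point.
Sufficient conditions for it to be $\{0\}$ were found by Betsakos
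\cite{Bet16} and by Bracci, Contreras, D\'{\i}az-Madrigal and Gaussier
\cite{BCDG19}. Zarvalis \cite{Zar} used harmonic measure to extend the
comparison method of \cite{BCDG19} to other angles. Tangential and
non-tangential convergence are characterized in \cite{BCDGZ}.

In \cite{CDG21}, Contreras, D\'{\i}az-Madrigal and Gumenyuk introduced the
left and right angular extents of $\Omega$. Their main theorem says that if
these tend to positive limits $\alpha^-$ and $\alpha^+$, then every
trajectory has slope
$\frac\pi2(\alpha^--\alpha^+)/(\alpha^-+\alpha^+)$. This is related to
Ostrowski's classical criterion for a conformal map to preserve angles at a
boundary point (see \cite{Ost} and \cite[Chapter~11]{Pom92}), which we shall
not use. The proof in \cite{CDG21} rescales $1/h$ along the radius ending at
$\tau$. To identify the limit, it uses Lindel\"of's theorem, a distortion
estimate at well-accessible boundary points, and a study of the possible
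kernels of the domains $\frac1r\Omega$. It also uses the theorem that, for
parabolic semigroups of zero hyperbolic step, the slope set does not depend
on the initial point.

In this paper we prove the same theorem without any of these tools. We
rescale along the trajectory itself. Then the base point is fixed in the
rescaled domains, and \eqref{EQ_Julia} identifies the limit map at once. This
normalization forgets the position of the trajectory, but it retains the
direction of the velocity, and L'H\^opital's rule recovers the slope from
that direction.

The separate ingredients are known. Shrinking $\Omega$ to a sector is the
idea of \cite{CDG21}. The normalization \eqref{EQ_Ft} along an orbit goes back
to Pommerenke's work on iteration \cite{Pom79}. Julia's lemma was used in
\cite{CDG15} to follow the DW-point under kernel convergence. Slopes have also
been obtained from the velocity field, under regularity assumptions on that
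field at $\tau$; see e.g.\ \cite{EKRS}. Our contribution is to combine these
ideas so that no boundary theory of conformal maps is needed.

The paper is organized as follows. Section~\ref{S_kernel} proves the case of
Carath\'eodory's kernel theorem that we use. In Section~\ref{S_extents} we
define the angular extents and check that the rescaled planar domains tend to
a sector. The theorem is stated and proved in Section~\ref{S_main}, and
Section~\ref{S_example} works out the model case.

\section{Kernel convergence}\label{S_kernel}

Let $\Ha:=\{\zeta:\Re\zeta>0\}$. For $\alpha^-,\alpha^+\in(0,\pi]$ consider
the sector
\[
S=S(\alpha^-,\alpha^+):=\{i\rho e^{i\psi}:\ \rho>0,\
-\alpha^+<\psi<\alpha^-\}.
\]
Given domains $\Omega_n\subset\C$, we write $\Omega_n\to S$ if
\begin{itemize}
\item[(K1)] each compact subset of $S$ lies in $\Omega_n$ for all large $n$;
\item[(K2)] each $w\in\partial S$ is the limit of a sequence of points
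$w_n\in\C\setminus\Omega_n$.
\end{itemize}
The next lemma is a special case of Carath\'eodory's kernel theorem
\cite[Chapter~1]{Pom92}. We include the standard argument to keep the paper
self-contained.

\begin{lemma}\label{LM_kernel}
Let $\Omega_n\ni i$ be domains starlike at infinity with $\Omega_n\to S$, and
let $F_n$ map $\Omega_n$ conformally onto $\Ha$ with $F_n(i)=1$. Then a
subsequence of $(F_n)$ converges locally uniformly in $S$ to a conformal map
of $S$ onto $\Ha$.
\end{lemma}

\begin{proof}
Put $G_n:=F_n^{-1}$. By (K2) there are points $b_n\notin\Omega_n$ with
$b_n\to0$. As $\Omega_n$ is starlike at infinity, $G_n-b_n$ takes values in
$V:=\C\setminus\{-is:s\ge0\}$. Both $\Ha$ and $V$ are conformally equivalent
to $\D$; moreover, $F_n(i)=1\in\Ha$ and $G_n(1)-b_n\to i\in V$. Hence by
(K1), Montel's theorem and the maximum principle, along a subsequence we have
locally uniform limits
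\[
F_n\to F:S\to\Ha\qquad\text{and}\qquad G_n\to G:\Ha\to V.
\]
From $G_n(F_n(w))=w$ we get $G\circ F=\mathrm{id}_S$. So $G$ is non-constant
and $G(\Ha)\supset S$. If $w\in\partial S$ and $w_n$ are as in (K2), then
$G_n-w_n$ has no zeros, and by Hurwitz's theorem neither has $G-w$. The
connected set $G(\Ha)$ thus contains $S$ and misses $\partial S$, so it
equals $S$. We may now pass to the limit in $F_n(G_n(\zeta))=\zeta$ to get
$F\circ G=\mathrm{id}_\Ha$.
\end{proof}

\section{Angular extents of domains starlike at infinity}\label{S_extents}

\begin{definition}[\cite{CDG21}]
Let $\Omega$ be a domain starlike at infinity. Denote by
$\mathsf{NP}(\Omega)$ the set of all $p\in\C$ such that $p+it\in\Omega$ for
all large $t>0$. For such $p$ and $t$, the \textsl{left} and \textsl{right
angular extents} are
\begin{align*}
\alpha^-_{\Omega,p}(t)&:=\sup\{\alpha\in(0,\pi]:\ p+ite^{i\psi}\in\Omega
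\text{ for all }\psi\in[0,\alpha]\},\\
\alpha^+_{\Omega,p}(t)&:=\sup\{\alpha\in(0,\pi]:\ p+ite^{-i\psi}\in\Omega
\text{ for all }\psi\in[0,\alpha]\}.
\end{align*}
\end{definition}

The following observation is the easy part of the description of kernel
convergence in \cite[Section~3]{CDG21}.

\begin{lemma}\label{LM_sector}
Let $\Omega\ne\C$ be a domain starlike at infinity. Suppose that
$p\in\mathsf{NP}(\Omega)$ and that
$\alpha^\pm_{\Omega,p}(t)\to\alpha^\pm>0$ as $t\to+\infty$. Fix $q\in\C$ and
put $\Omega_t:=\frac1t(\Omega-q)$. Then
$\Omega_{t_n}\to S=S(\alpha^-,\alpha^+)$ whenever $t_n\to+\infty$.
\end{lemma}

\begin{proof}
Changing $q$ translates $\Omega_t$ by a vector that tends to $0$. This
preserves (K2), and also (K1), since each compact subset of $S$ has a compact
neighbourhood in $S$. So let $q=p$.

\smallskip\noindent\textit{Proof of} (K1). A compact subset of $S$ lies in
$\{i\rho e^{i\psi}:\rho\ge\varepsilon,\
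-\alpha^++\varepsilon\le\psi\le\alpha^--\varepsilon\}$ for some
$\varepsilon>0$. For large $t$ this set lies in $\Omega_t$, because
$\alpha^\pm_{\Omega,p}(t\rho)>\alpha^\pm-\varepsilon$ for all
$\rho\ge\varepsilon$.

\smallskip\noindent\textit{Proof of} (K2). Let $w\in\partial S$. If $w=-is$
with $s\ge0$, pick $a\notin\Omega$. Then $a-its\notin\Omega$, so
$w+(a-p)/t\notin\Omega_t$, and this point tends to $w$. Otherwise
$w=i\rho\exp(\mp i\alpha^\pm)$ for one choice of sign, with $\rho>0$ and
$\alpha^\pm<\pi$. For large $t$ we then have
$\alpha^\pm_{\Omega,p}(t\rho)<\pi$. Since $\Omega$ is open, the point
$i\rho\exp(\mp i\alpha^\pm_{\Omega,p}(t\rho))$ is not in $\Omega_t$, and it
tends to $w$.
\end{proof}

\section{Main result}\label{S_main}

\begin{theorem}[{\cite[Section~5]{CDG21}}]\label{TH_main}
Let $\tau$ be the DW-point and $\Omega=h(\D)$ the planar domain of a
non-elliptic semigroup $(\varphi_t)$ in $\D$. Suppose that for some
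$p\in\mathsf{NP}(\Omega)$ the limits
\[
\alpha^-:=\lim_{t\to+\infty}\alpha^-_{\Omega,p}(t),\qquad
\alpha^+:=\lim_{t\to+\infty}\alpha^+_{\Omega,p}(t)
\]
exist and are positive. Then for every $z\in\D$,
\[
\Slope[t\mapsto\varphi_t(z),\tau]=\{\theta\},\qquad\text{where}\quad
\theta:=\frac\pi2\cdot\frac{\alpha^--\alpha^+}{\alpha^-+\alpha^+}
\in\Big({-\frac\pi2},\frac\pi2\Big).
\]
In particular, all trajectories approach $\tau$ non-tangentially, with the
same definite slope.
\end{theorem}

\begin{proof}
Put $\kappa:=\pi/(\alpha^-+\alpha^+)$. Since
$\kappa\alpha^--\theta=\pi/2$ and $-\kappa\alpha^+-\theta=-\pi/2$, the
function
\begin{equation}\label{EQ_P}
P(i\rho e^{i\psi}):=\rho^\kappa e^{i(\kappa\psi-\theta)}
\qquad(\rho>0,\ -\alpha^+<\psi<\alpha^-)
\end{equation}
maps $S=S(\alpha^-,\alpha^+)$ conformally onto $\Ha$. Note that
$P(is)=s^\kappa e^{-i\theta}$ for $s>0$.

\medskip\noindent\textit{Step 1: rescaling along the trajectory.}
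The map $C(\zeta):=(\tau+\zeta)/(\tau-\zeta)$ takes $\D$ onto $\Ha$, so
$f:=C\circ h^{-1}$ maps $\Omega$ conformally onto $\Ha$. Fix $z\in\D$, put
$q:=h(z)$, and use \eqref{EQ_Abel} to write
\[
\gamma(t)=x(t)+iy(t):=C(\varphi_t(z))=f(q+it),\qquad t\ge0,
\]
with $x$ and $y$ real. Since $\Re C(\zeta)=(1-|\zeta|^2)/|\tau-\zeta|^2$,
inequality \eqref{EQ_Julia} shows that the positive function $x$ is
non-decreasing. For $t>0$,
\begin{equation}\label{EQ_Ft}
F_t(w):=\frac{f(q+tw)-iy(t)}{x(t)}
\end{equation}
maps $\Omega_t:=\frac1t(\Omega-q)$ conformally onto $\Ha$, and
\begin{equation}\label{EQ_props}
F_t(i)=1,\qquad iF_t'(i)=\frac{t\gamma'(t)}{x(t)},\qquad
\Re F_t(is)=\frac{x(st)}{x(t)}\ge1\quad\text{for }s\ge1.
\end{equation}

\medskip\noindent\textit{Step 2: the limit of the velocity.}
Let $t_n\to+\infty$. By Lemmas~\ref{LM_sector} and~\ref{LM_kernel}, a
subsequence of $(F_{t_n})$ converges locally uniformly in $S$ to
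$F=M\circ P$, where $M$ is a M\"obius transformation of $\Ha$ onto itself. If
$M(\infty)$ were finite, it would lie on the imaginary axis, and
$\Re F(is)=\Re M(s^\kappa e^{-i\theta})$ would tend to $0$ as $s\to+\infty$.
But $\Re F(is)\ge1$ for $s\ge1$ by \eqref{EQ_props}. Hence
$M(\infty)=\infty$, that is, $F=AP+iB$ with $A>0$ and $B\in\R$. The condition
$F(i)=1$ gives $A=1/\cos\theta$. Therefore
\[
iF'(i)=\frac{\kappa e^{-i\theta}}{\cos\theta}=\kappa(1-i\tan\theta).
\]
This value does not depend on $(t_n)$, so by \eqref{EQ_props},
\begin{equation}\label{EQ_velocity}
\lim_{t\to+\infty}\frac{t\gamma'(t)}{x(t)}=\kappa(1-i\tan\theta).
\end{equation}

\medskip\noindent\textit{Step 3: from the velocity to the slope.}
By \eqref{EQ_velocity}, $x'(t)/x(t)\ge\kappa/(2t)$ for large $t$. So $x'$ is
eventually positive and $x(t)\to+\infty$. Also by \eqref{EQ_velocity},
$y'(t)/x'(t)\to-\tan\theta$. L'H\^opital's rule, in the form which only
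requires the denominator to tend to $+\infty$, gives
$y(t)/(1+x(t))\to-\tan\theta$. Finally,
$1-\overline\tau\varphi_t(z)=2/(1+\gamma(t))$, and hence
\[
\Arg\big(1-\overline\tau\varphi_t(z)\big)
=-\arctan\frac{y(t)}{1+x(t)}\longrightarrow\theta
\quad\text{as }t\to+\infty.\qedhere
\]
\end{proof}

\begin{remark}\label{RM_rate}
The proof also gives the rate of convergence. Step~3 shows that
$(1+\gamma(t))/x(t)\to1-i\tan\theta$. Together with \eqref{EQ_velocity}, this
yields
\[
t\,\frac{d}{dt}\log\big(1-\overline\tau\varphi_t(z)\big)
=-\frac{t\gamma'(t)}{1+\gamma(t)}\longrightarrow-\kappa .
\]
Integrating the real part, we obtain
$|\tau-\varphi_t(z)|=t^{-\pi/(\alpha^-+\alpha^+)+o(1)}$ as $t\to+\infty$.
\end{remark}

\section{An example}\label{S_example}

The model case shows the meaning of the constants $\theta$ and $\kappa$.

\begin{example}
Let $\alpha^\pm\in(0,\pi]$, let $P$ be given by \eqref{EQ_P}, and put
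$h(z):=P^{-1}\big(\frac{1+z}{1-z}\big)$. The semigroup
$\varphi_t:=h^{-1}\circ(h+it)$ has planar domain $S(\alpha^-,\alpha^+)$, whose
angular extents with respect to $p=0$ are the constants $\alpha^\pm$. Since
$P(h(z)+it)=t^\kappa P(i+h(z)/t)$, we have
\[
1-\varphi_t(z)=\frac{2}{1+P(h(z)+it)}\sim 2e^{i\theta}t^{-\kappa}
\quad\text{as }t\to+\infty,
\]
in agreement with Theorem~\ref{TH_main} and Remark~\ref{RM_rate}.
\end{example}

\end{document}
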